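\documentclass[nofootinbib,preprint,12pt,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{^{\circ}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Neutrino mixing and residual symmetries of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Majorana neutrinos, the residual symmetries $S_{1,2,3}$ and $T$ fix the moduli of the mixing matrix once $T$ and the products $S_iT$ have finite order. Hu solved the resulting unitarity condition for real traces, and Fonseca and Grimus classified the patterns that come from finite groups. We solve it with neither assumption, for nondegenerate $T$ and mixing matrices without vanishing entries. There are exactly four series and eleven isolated solutions. Only two series come close to the data. One is the known trimaximal series, which JUNO now strongly disfavors. The other is new and violates CP. Given $\theta_{13}$, it predicts $\sin^2\theta_{12}\simeq0.315$, together with $\sin^2\theta_{23}\simeq0.52$ and $|\delta|\simeq135\dg$, or $\sin^2\theta_{23}\simeq0.48$ and $|\delta|\simeq45\dg$. Its generators span an infinite group.
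\end{abstract}
\maketitle

\section{Introduction}

Lepton mixing may reflect a mismatch between the symmetries left unbroken in the charged-lepton and neutrino mass matrices. Hernandez and Smirnov \cite{HS1,HS2} observed that a column of the mixing matrix is fixed as soon as the charged-lepton generator $T$ and its product with a neutrino generator $S_i$ have finite order. Hu \cite{Hu1} imposed this on all three $S_i$ and obtained a consistency relation, the unitarity condition. He solved it in the minimal scenario, where all traces are real (the proof is in \cite{Hu2}). For complex traces he gave examples and left the complete solution open.

Fonseca and Grimus \cite{FG} later classified all full-mixing patterns under the stronger assumption that $T$ and the $S_i$ generate a finite group. Of their patterns, only a trimaximal series without Dirac CP violation fitted the data. Studies of Dirac neutrinos \cite{HMV,YD} and of single columns \cite{JP} also assume a finite group. The trimaximal series requires $\sin^2\theta_{12}\geq0.340$, more than five standard deviations above the JUNO value $0.3036\pm0.0064$ \cite{JUNO,KK}. It is therefore worth asking what the original, weaker conditions allow.

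In this paper we answer that question. The unitarity condition is a vanishing sum of twelve roots of unity, and Hu suggested in \cite{Hu2} that the classification of such sums could be applied to it. (Sums of roots of unity were also used in \cite{Grimus,FG}.) The difficulty is the large number of ways to distribute the roots among four matrices. We remove it by using the interlacing of their eigenvalues, which leaves few enough cases for a derivation by hand. The complete list contains a viable CP-violating series which, to our knowledge, has not appeared before.

Section II gives the formalism and Sec.~III the complete solution. In Sec.~IV we compare it with the data, and Sec.~V concludes. Completeness is proved in the Appendix.

\section{Neutrino mixing and residual symmetries}

We work in the basis where $T=\mathrm{diag}(t_e,t_\mu,t_\tau)$. Then $S_i=2v_iv_i^\dagger-1$, where $v_i$ is the $i$th column of the mixing matrix $U$. Put $T_0=T$, $T_i=S_iT$ and $\omega=e^{2\pi i/3}$. Our assumptions are:
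\begin{itemize}
\item[(i)] $T_0$, $T_1$, $T_2$ and $T_3$ have finite order;
\item[(ii)] the $t_\alpha$ are distinct, and no entry of $U$ vanishes.
\end{itemize}
The four matrices have the same determinant. Since $S_1+S_2+S_3=-1$, they obey the unitarity condition
\begin{equation}
\sum_{r=0}^3\Tr T_r=0. \label{uc}
\end{equation}
We call the three eigenvalues of one $T_r$, or their phases, a triple. Because $-T_i$ differs from $T$ by a matrix of rank one,
\begin{equation}
\det(z+T_i)=\det(z-T)+2\sum_\alpha t_\alpha|U_{\alpha i}|^2\prod_{\beta\neq\alpha}(z-t_\beta). \label{det}
\end{equation}
Setting $z=t_\alpha$ gives a compact form of the mixing formulas of \cite{HS2,Hu1},
\begin{equation}
|U_{\alpha i}|^2=\frac{\prod_j(t_\alpha+w_{ij})}{2t_\alpha\prod_{\beta\neq\alpha}(t_\alpha-t_\beta)}, \label{U}
\end{equation}
where $w_{ij}$ are the eigenvalues of $T_i$.

Conversely, take four triples with equal products that satisfy Eq.~(\ref{uc}). Then Eq.~(\ref{U}) defines a real matrix whose rows and columns sum to one. Suppose its entries are positive, and let $q_i$ be the product of the $i$th entries of two rows. The matrix comes from a unitary $U$ exactly when the $\sqrt{q_i}$ form a triangle, that is, when
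\begin{equation}
4J^2=2(q_1q_2+q_2q_3+q_3q_1)-q_1^2-q_2^2-q_3^2\geq0. \label{J}
\end{equation}
Here $J$ is the Jarlskog invariant. The matrices $S_iT$ then have the prescribed traces and determinant, and hence the prescribed eigenvalues.

Some comments are in order.
\begin{enumerate}
\item Assumption (i) holds for every finite flavor group, but it does not imply that the group is finite. No trace is assumed to be real.
\item The four matrices play symmetric roles, since $T_r=ST_{r'}$ for some $S\in\{S_1,S_2,S_3\}$ whenever $r\neq r'$. Any of them may serve as $T$, as noted for two generators in \cite{HS2}.
\item Assumption (i) cannot be usefully weakened by dropping one product. The spectra of $T_0$, $T_1$ and $T_2$ can be varied independently wherever $J\neq0$, so the resulting patterns would be dense.
\item We do not treat patterns with a vanishing entry, which the data exclude. Nor do we treat a charged-lepton symmetry all of whose elements are degenerate. For finite groups both cases are covered in \cite{FG}.
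\end{enumerate}

\section{Mixing patterns in the general scenario}

We identify solutions that differ by an overall phase, by complex conjugation, or by a permutation of the four triples. Our main result is the following. \emph{Under assumptions (i) and (ii), the four triples belong to one of the series I--IV below or form one of the eleven solutions in Table~\ref{iso}. All of these occur.} Throughout, $\varphi$ is a rational multiple of $360\dg$.

\emph{Series I.} The eigenphases are
\begin{equation}
(0,\pm120\dg),\quad(0,\pm120\dg),\quad(\varphi,\,-\tfrac{\varphi}{2}\pm90\dg),\quad(\varphi+180\dg,\,-\tfrac\varphi2,\,180\dg-\tfrac\varphi2).
\end{equation}
Here $T$ is one of the first two triples and $\varphi$ is not a multiple of $60\dg$. This is the trimaximal series of \cite{FG}, with $J=0$.

\emph{Series II.} The eigenvalues are
\begin{equation}
(1,\omega,\omega^2),\quad\Lambda,\quad\omega\Lambda,\quad\omega^2\Lambda,
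\end{equation}
where $\Lambda$ consists of three roots of unity with product one and sum $\tau$. If $T$ is the first triple, $|U|^2$ is circulant with entries $p_j=[1+\mathrm{Re}(\omega^j\tau)]/3$. The solution exists when the $p_j$ are positive and the $p_j^{-1/2}$ form a triangle.

\emph{Series III and IV.} The eigenphases are
\begin{equation}
(0,\tfrac\varphi2\pm90\dg),\quad(\varphi,\pm A),\quad(\varphi+120\dg,\pm B+120\dg),\quad(\varphi-120\dg,\pm B-120\dg). \label{ser}
\end{equation}
Series III has $(A,B)=(120\dg,90\dg)$ and series IV has $(A,B)=(144\dg,108\dg)$. In both, Eq.~(\ref{uc}) reduces to $2\cos B-2\cos A=1$. The interlacing condition (\ref{int}) of the Appendix restricts them to $|\varphi|<30\dg$ and $|\varphi|<48\dg$, respectively.

Taking the first triple as $T$, and writing $b=\cos B$ and $\psi_\pm=90\dg\pm\varphi/2$, we find
\begin{equation}
|U|^2=\frac14\begin{pmatrix}
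2+4b&(1-2b)(1+\sqrt3\tan\frac\varphi2)&(1-2b)(1-\sqrt3\tan\frac\varphi2)\\
1-2b-2\cos\psi_+&f(\psi_+)&g(\psi_+)\\
1-2b-2\cos\psi_-&g(\psi_-)&f(\psi_-)
\end{pmatrix}, \label{M}
\end{equation}
where
\begin{align*}
f(\psi)&=(\sqrt3\cot\tfrac\psi2-1)[\cos(\psi-60\dg)-b],\\
g(\psi)&=(\sqrt3\cot\tfrac\psi2+1)[\cos(\psi-120\dg)+b].
\end{align*}
The entries are positive in the ranges above. With $c=\cos\varphi$, Eq.~(\ref{J}) gives
\begin{equation}
J^2_{\rm III}=\frac{20c^2+4c-19}{512(1+c)},\qquad
J^2_{\rm IV}=\frac{4(3+\sqrt5)c^2+8c-13-\sqrt5}{1024(1+c)}.
\end{equation}
The series exist exactly where these are nonnegative, that is, up to $|\varphi|\simeq28.4\dg$ and $|\varphi|\simeq46.9\dg$.

\emph{Isolated solutions.} In Table~\ref{iso}, $(x_0,x_1,x_2)$ stands for the eigenphases $120\dg j+ux_j$, $j=0,1,2$. Solutions 1--10 exist because Eq.~(\ref{U}) gives positive entries and Eq.~(\ref{J}) gives $J^2>0$. Solution 11 has $J=0$ and is constructed in the Appendix.

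\begin{table}[ht]
\caption{The isolated solutions. The fourth column gives $|J|$ when the first triple is $T$. The last gives the smallest $|U_{\alpha i}|^2$ when each triple in turn is $T$. A dash marks a choice that violates (ii).}
\label{iso}
\footnotesize
\begin{tabular}{cclcl}
\hline\hline
No.&$u$&triples&$|J|$&smallest entry\\ \hline
1&$12\dg$&$(0,-4,4),(0,2,-2),(\frac52,0,-\frac52),(-\frac52,\frac52,0)$&.048&.091, .063, .039, .039\\
2&$12\dg$&$(0,0,0),(0,-4,4),(\frac32,2,-\frac72),(-\frac32,\frac72,-2)$&.028&.064, .138, .052, .052\\
3&$12\dg$&$(0,0,0),(0,-\frac52,\frac52),(-1,2,-1),(1,1,-2)$&.066&.167, .250, .145, .145\\
4&$12\dg$&$(0,0,0),(2,-1,-1),(-4,2,2),(2,-2,0)$&.041&.042, .071, .145, .053\\
5&$12\dg$&$(0,-3,3),(0,3,-3),(-1,1,0),(1,0,-1)$&.059&.097, .191, .042, .042\\
6&$12\dg$&$(0,-4,4),(0,2,-2),(-1,2,-1),(1,1,-2)$&.089&.224, .138, .099, .099\\
7&$60\dg/7$&$(0,0,0),(0,-\frac72,\frac72),(-6,4,2),(6,-2,-4)$&.024&.035, .044, .132, .132\\
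8&$60\dg/7$&$(0,0,0),(0,4,-4),(-1,-1,2),(1,-2,1)$&.054&.066, .204, .069, .069\\
9&$60\dg/7$&$(0,4,-4),(0,-2,2),(-1,0,1),(1,-1,0)$&.087&.229, .081, .062, .062\\
10&$60\dg/7$&$(0,0,0),(0,-2,2),(-6,3,3),(6,-3,-3)$&.019&.029, .041, .063, .063\\
11&$7.5\dg$&$(2,-5,3),(5,-2,-3),(-4,2,2),(-2,4,-2)$&0&.059, .059, --, --\\
\hline\hline
\end{tabular}
\end{table}

The nonminimal scenario of \cite{Hu1}, where only $\Tr T$ is real, is the special case in which the eigenvalues of $T$ form an isosceles triangle. All the examples displayed there are recovered. The $PSL(2,Z_7)$ matrix is solution 7, and the $\Delta(600)$ and $\Delta(1536)$ matrices belong to series I. The example with $m=4$ and the circulant example with $m=3$ belong to series II.

\section{Beyond finite flavor groups}

We compare the list with the generous ranges
\begin{equation}
0.27\leq s_{12}^2\leq0.35,\qquad0.020\leq s_{13}^2\leq0.025,\qquad0.40\leq s_{23}^2\leq0.60, \label{box}
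\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $\delta$ is arbitrary. They contain the $3\sigma$ ranges of \cite{JUNO,NuFIT,KK}. In the standard parametrization they imply the following.
\begin{itemize}
\item $0.63<|U_{e1}|^2<0.72$, and no other entry exceeds $0.6$.
\item The entries of the second column are below $0.51$, and those of the first are above $0.05$.
\item The column products $\Pi_i=\prod_\alpha|U_{\alpha i}|^2$ are distinct: $\Pi_3<0.007$, $0.008<\Pi_1<0.022$ and $\Pi_2>0.025$.
\end{itemize}

The isolated solutions are excluded, since none has an entry as small as $0.025$. Series II is excluded because Eq.~(\ref{U}) gives two equal column products for every choice of $T$. For series III and IV we take the triples of Eq.~(\ref{ser}) in turn as $T$. The fourth is equivalent to the third under $\varphi\to-\varphi$.

For the first triple, every entry of Eq.~(\ref{M}) exceeds $0.03$. The smallest is $f/4$, which decreases with $\psi$ and equals $0.058$ at $|\varphi|=30\dg$ in series III and $0.0306$ at $|\varphi|=47\dg$ in series IV.

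For the second triple, series III has two entries that are at least $2/3$, namely $(1+c)/(1+2c)$ and $2/(3-\sqrt3\tan|\varphi/2|)$. In series IV, one column contains $(1+c)/(2c-2\cos A)$, which lies between $0.55$ and $0.57$. Its other entries are
\[
\frac{\cos(36\dg\pm\varphi/2)}{4\sin72\dg\,\sin(72\dg\mp\varphi/2)}>0.13 .
\]
No column of the observed matrix has this form.

For the third triple, put $\kappa=\cot[(B+\varphi)/2]$. The row of the eigenphase $120\dg-B$ has the entries
\[
r_3=\frac{(\sqrt3-\kappa)(\sqrt3-\cot B)}{8},\quad
r_2=\frac{(\sqrt3+\kappa)[\cos(120\dg-B)+\cos A]}{4\sin B},\quad r_1=1-r_2-r_3 .
\]
In both series $r_1>0.52$ and $r_2>0.07$. The other two entries in the column of $r_1$ are
\[
\frac{2c-1}{4(c-b)}\quad\text{and}\quad
\frac{|\cos(60\dg+B/2)|\cos(B-60\dg-\varphi/2)}{2\sin B\,\sin[(B-\varphi)/2]},
\]
and both exceed $0.06$. That column can only be the first, so $r_1=|U_{e1}|^2$ and $r_3=|U_{e3}|^2$. In series IV, $r_3\leq0.025$ forces $\kappa>1.63$ and $r_1>0.82$, which is excluded.

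Hence \emph{only series I and one branch of series III meet the ranges (\ref{box}).} On that branch, with $\chi=90\dg+\varphi$ and $\kappa=\cot(\chi/2)$, we have $T=\mathrm{diag}(1,e^{i\chi},-1)$ and
\begin{equation}
|U|^2=\frac18\begin{pmatrix}
2+\sqrt3+\kappa&(\sqrt3-1)(\sqrt3+\kappa)&3-\sqrt3\,\kappa\\
4-\kappa-\kappa^{-1}&2+\kappa+\kappa^{-1}-\sqrt3(\kappa-\kappa^{-1})&2+\sqrt3(\kappa-\kappa^{-1})\\
2-\sqrt3+\kappa^{-1}&(\sqrt3+1)(\sqrt3-\kappa^{-1})&3+\sqrt3\,\kappa^{-1}
\end{pmatrix}, \label{new}
\end{equation}
up to exchange of the last two rows. Its Jarlskog invariant obeys
\begin{equation}
J^2=\frac{20\sin^2\chi+4\sin\chi-19}{1024\sin^2\chi}. \label{Jnew}
\end{equation}
The pattern can be checked independently of the Appendix. Computing $\Tr S_iT$ from Eq.~(\ref{new}) shows that $S_1T$, $S_2T$ and $S_3T$ have the eigenphases
\[
(-30\dg,\,15\dg+\tfrac\chi2,\,195\dg+\tfrac\chi2),\quad(\chi-120\dg,\,90\dg,\,210\dg),\quad(\chi+120\dg,\,120\dg,\,300\dg).
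\]
They have finite order whenever $T$ does.

Eliminating $\kappa$ gives the sum rules
\begin{equation}
\cos^2\theta_{12}\cos^2\theta_{13}=\frac{1+\sqrt3}{4}-\frac{s_{13}^2}{\sqrt3},\qquad
\max\{|U_{\mu3}|^2,|U_{\tau3}|^2\}=\frac{3(1-2s_{13}^2)}{2(3-8s_{13}^2)},
\end{equation}
and the first column then fixes $\cos\delta$. The range of $s_{13}^2$ in Eq.~(\ref{box}) corresponds to $62.75\dg<\chi<63.5\dg$. The member of lowest order has $\chi=63\dg$ and $T^{40}=1$. It gives
\begin{equation}
s_{13}^2=0.0217,\qquad s_{12}^2=0.315,\qquad|J|=0.0233,
\end{equation}
with $(s_{23}^2,\delta)=(0.519,\pm136\dg)$ or $(0.481,\pm44\dg)$.

Over the whole range, $s_{12}^2$ stays between $0.314$ and $0.315$, which is $1.7$ to $1.8$ standard deviations above the JUNO value. Both values of $s_{23}^2$ lie in the NuFIT 6.1 $3\sigma$ range. The phase $\delta=224\dg$ lies in the $1\sigma$ interval $176\dg$--$238\dg$ for normal ordering \cite{NuFIT,KK}. These are comparisons of single parameters, not a joint fit.

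The group generated by $T$ and the $S_i$ is infinite for these patterns. Suppose it were finite, with $T$ of order $m$. Every Galois conjugate of the representation could then be made unitary, so by Eqs.~(\ref{U}) and (\ref{J}) every conjugate of $J^2$ would be nonnegative. One conjugate replaces $\sin\chi$ by $\pm\sin(360\dg/m)$, and this makes Eq.~(\ref{Jnew}) negative for $m\geq7$. This explains why the series is absent from \cite{FG}.

It also shows the price of the new pattern. An infinite subgroup of $U(3)$ is not discrete, and a Lagrangian invariant under it is invariant under its closure. A model would have to break a continuous symmetry to these residual symmetries, or produce them indirectly. We have not constructed such a model, and we have not included radiative corrections.

\section{Conclusions}

We have found all full-mixing patterns without vanishing entries for which $T$ is nondegenerate and $T$ and the $S_iT$ have finite order. This solves the nonminimal problem of \cite{Hu1} for all such patterns. For them it also removes the assumption of a finite group from the classification of \cite{FG}.

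Without that assumption, full mixing no longer implies a trimaximal column and CP conservation. Exactly one further series fits the data, and it is the only one within $3\sigma$ of the JUNO solar angle. It predicts $\theta_{12}$, $\theta_{23}$ and $\delta$ from $\theta_{13}$, up to the octant and the sign of $\delta$. A measurement excluding these predictions as well would rule out exact full mixing under assumptions (i) and (ii), for finite and infinite groups alike.

\appendix
\section{Completeness of the solution}

\subsection{Interlacing and opposite pairs}

Write the eigenphases of $T_r$ as a nondecreasing sequence $\theta_{rj}$ with $\theta_{r,j+3}=\theta_{rj}+360\dg$. Since the determinants agree, the labels can be chosen so that $\theta_{r0}+\theta_{r1}+\theta_{r2}$ does not depend on $r$.

For $r\neq r'$ we have $-T_{r'}=(1-2vv^\dagger)T_r$, where $v$ is a column of $U$. Along the path $[1+(e^{i\xi}-1)vv^\dagger]T_r$ the eigenphases are nondecreasing in $\xi$, and their sum grows by $\xi$. Thus $\theta_{rj}$ reaches $\theta_{r',j-1}+180\dg$ at $\xi=180\dg$ and $\theta_{r,j+1}$ at $\xi=360\dg$. This gives
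\begin{equation}
\theta_{r,j+1}-\theta_{r'j}\leq180\dg\qquad(r\neq r'). \label{int}
\end{equation}
Equivalently, the spectra of $T_r$ and $-T_{r'}$ interlace. This is the same interlacing that is familiar from hypergeometric groups \cite{BH}.

Call two eigenvalues $\lambda$ and $-\lambda$ an \emph{opposite pair}. A pair is \emph{internal} if it lies in one triple and \emph{crossed} otherwise. By Eq.~(\ref{det}), applied to $T_r$ and $T_{r'}$, a crossed opposite pair occurs exactly when $T_r$ has an eigenvector orthogonal to $v$. By (ii), $T_0$ takes part in none. Hence no $T_r$ is degenerate, since a two-dimensional eigenspace would contain such a vector for $r'=0$.

\emph{There is at most one crossed opposite pair.} Two of them would share some $T_r$. The matrix of its eigenvectors in the basis $v_i$ would have two zeros, and hence an entry of modulus one. Some $v_i$ would then be an eigenvector of $T_r$, and so of $T$, contrary to (ii).

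If there is one such pair, label it so that $\lambda$ belongs to $T_2$ and $-\lambda$ to $T_3$. Choose the overall phase so that the other two eigenvalues of $T_2$ have product one. In the basis $v_i$, the eigenvector for $\lambda$ may be taken as $(0,\cos\vartheta,\sin\vartheta)$. On its complement, $T_2$ is an $SU(2)$ matrix with diagonal $(\zeta,\bar\zeta)$. With $\rho=\cos2\vartheta$ this gives
\begin{equation}
\Tr T_{0,1}=-\zeta\pm\rho(\lambda-\bar\zeta),\qquad
\Tr T_0^2-\Tr T_1^2=4\rho(|\zeta|^2-1)\in\mathbb R, \label{cross}
\end{equation}
where we used $\Tr T_r^2=(\Tr T_r)^2-2\lambda\,\overline{\Tr T_r}$. Conversely, any $|\zeta|\leq1$ and $|\rho|\leq1$ can be realized in this way.

\subsection{The core}

Let the \emph{block} $X_j$ consist of the four points $\theta_{rj}$. Applying Eq.~(\ref{int}) twice gives $\max X_j\leq\min X_{j+1}$. Equality would need several crossed opposite pairs, so the inequality is strict. Equation (\ref{int}) then shows that each block spans less than $180\dg$.

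Call a point of $X_j$ and a point of $X_{j+1}$ a \emph{wide pair} if they differ by at least $180\dg$. By Eq.~(\ref{int}), a wide pair is internal or is the unique crossed opposite pair. Two wide pairs at the same boundary cannot be disjoint. Indeed, let $(p,q)$ and $(p',q')$ be disjoint and wide, with $p\leq p'$. Then $(p,q')$ is wide and shares a point with each, so it must be the crossed opposite pair and the other two must be internal. This forces $p=p'$, and $(p',q)$ is then a second crossed opposite pair.

Remove the crossed opposite pair, if there is one, and then all remaining opposite pairs. Let $k$ be the number of pairs removed, and call what is left the \emph{core}. The core has vanishing sum and no opposite pair. The preceding paragraph gives three rules.
\begin{enumerate}
\item[(R1)] At most one pair is removed at each boundary. For $k=0,1,2,3$ the blocks of the core therefore have sizes $(4,4,4)$, $(4,3,3)$, $(2,3,3)$ and $(2,2,2)$, after a cyclic relabeling.
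\item[(R2)] The core has at most one wide pair at each boundary, and none where a pair was removed. Its wide pairs are internal.
\item[(R3)] If $(p,q)$ is wide in the core, no other core point lies in $[p,q-180\dg]$ modulo $180\dg$. Such a point would give a second wide pair.
\end{enumerate}

We write eigenphases as $120\dg j+ux_j$, up to a common shift, and put $h=60\dg/u$. A pair is wide when its $x$ values differ by at least $h$. All triples have the same sum $\sigma=x_0+x_1+x_2$. The \emph{mirror} $(x_0,x_1,x_2)\to(-x_0,-x_2,-x_1)$ is complex conjugation. A triple is \emph{full} if it lies in the core, and its \emph{tail} is $(x_1,x_2)$.

\subsection{Minimal vanishing sums}

The core is a union of minimal vanishing sums of roots of unity. Those with at most twelve terms were classified by Poonen and Rubinstein \cite{PR}. Let $R_p$ be the regular $p$-gon. In $(R_p:Y_1,\dots,Y_n)$, $n$ distinct vertices of $R_p$ are replaced, the $l$th by the negatives of the other terms of a sum of type $Y_l$ containing it. For example, $R_3$ replaces a vertex $t$ by $-\omega t$ and $-\omega^2t$. Up to rotation, and omitting those with eleven terms, the minimal sums are
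\begin{itemize}
\item $R_2$, $R_3$, $R_5$, $R_7$;
\item $(R_5:nR_3)$ for $1\leq n\leq4$, and $(R_7:nR_3)$ for $n=1,2,3,5$;
\item $(R_7:R_5)$, $(R_7:R_5,2R_3)$, $(R_7:(R_5:R_3),R_3)$, $(R_7:(R_5:2R_3))$ and $(R_{11}:R_3)$.
\end{itemize}
The numbers of terms in the parts of the core are therefore
\begin{align*}
k=3:&\quad 6,\ 3+3; & k=2:&\quad 8,\ 3+5; & k=1:&\quad 10,\ 3+7,\ 5+5;
\end{align*}
and, for $k=0$, one of $12$, $3+9$, $5+7$, $6+6$, $3+3+6$, $3+3+3+3$.

The blocks cut each part into three consecutive arcs. Only $R_3$ can have an empty arc. In that case the extreme points form the only wide pair, say $\pm(90\dg+w)$, and every other point has cosine greater than $\sin w$. The sum can vanish only if there is just one other point.

Table~\ref{cuts} lists the sums with three to nine terms and their cuts into nonempty arcs allowed by (R2). To check it, note that the complement of an arc must span less than $180\dg$ when either endpoint is deleted. For six to eight terms this excludes one-point arcs and leaves the cuts shown. For nine terms we list only cuts into three equal arcs.

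\begin{table}[ht]
\caption{Minimal sums and their cuts $(X_0;X_1;X_2)$, up to a shift, a cyclic relabeling and the mirror. Points are in units of $u$. Above the line $u=12\dg$ and $h=5$. Below it $u=60\dg/7$ and $h=7$. The $C_n$ are of type $(R_5:\cdot)$ and the $D_n$ of type $(R_7:\cdot)$.}
\label{cuts}
\footnotesize
\begin{tabular}{llll}
\hline\hline
sum&points&cut&wide pairs\\ \hline
$R_3$&$0,\pm10$&$(0;0;0)$&none\\
$R_5$&$0,\pm6,\pm12$&$(0;-4,2;-2,4)$&$(-4,4)$\\
&&$(-6,0,6;2;-2)^*$&two\\
$C_6$&$\pm5,\pm6,\pm12$&$(-3,3;-1,0;0,1)$&none\\
&&$(-5,5;-4,2;-2,4)^*$&three\\
$C_7$&$0,\pm1,\pm11,\pm12$&$(-1,0,1;1,2;-2,-1)$&none\\
$C_7'$&$0,\pm6,\pm7,\pm13$&$(-5,1,2;-2,2;-2,-1)$&$(-5,2)$\\
&&$(-6,0,6;-3,3;-3,3)^*$&three\\
$C_8$&$\pm1,\pm5,\pm11,\pm12$&$(-1,1;-5,1,2;-2,-1,5)$&$(-5,5)$\\
$C_8'$&$\pm5,\pm6,\pm7,\pm13$&$(-2,2;-2,-1,0;0,1,2)$&none\\
$C_9$&$0,\pm1,\pm7,\pm11,\pm13$&$(-1,0,1;-3,1,3;-3,-1,3)$&$(-3,3)$\\ \hline
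$R_7$&$0,\pm6,\pm12,\pm18$&$(-6,0,6;-2,4;-4,2)$&$(-6,4),(-4,6)$\\
$D_8$&$\pm6,\pm7,\pm12,\pm18$&$(-3,3;-5,0,1;-1,0,5)$&$(-5,5)$\\
$D_9$&$0,\pm1,\pm12,\pm13,\pm18$&$(-1,0,1;-2,-1,4;-4,1,2)$&none\\
$D_9'$&$0,\pm5,\pm6,\pm18,\pm19$&none&\\
$D_9''$&$0,\pm6,\pm11,\pm12,\pm17$&$(-6,0,6;-3,-2,3;-3,2,3)$&$(-6,3),(-3,6)$\\
\hline\hline
\end{tabular}
\end{table}

\emph{An $R_3$ has no empty arc.} Otherwise it contains a wide pair $(p,p+240\dg)$. By (R3), every other part has a gap longer than $60\dg$ modulo $180\dg$. This excludes a second $R_3$ and leaves the cores $R_3+C_7$ and $R_3+D_9'$. We measure $p$ in the units of the table.

For $C_7$, the gap and the cut give $4<p<6$. By the mirror, the third point $p+10$ shares the block of $p$. It forms a wide pair with $-1$, so it cannot form one with $0$, and $4<p<5$. The two wide pairs lie in different triples. One of the equal-sum conditions listed under $k=1$ below therefore contains $p$ with coefficient $\pm1$. This makes $p$ an integer, a contradiction.

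For $D_9'$, the triples contain $2,1,0,0$ points of the $R_3$, so $p$ is an integer. The gap and the absence of opposite pairs force $R_3=\{0,\pm14\}$, with wide pair $\pm14$. The third point of that triple is $\pm18$ or $\pm19$. All twelve points sum to zero, so four times this point must vanish modulo $42$, which it does not.

From now on every $R_3$ has the form $(y;y;y)$ with $y$ real. An $R_5$ always has a wide pair, so (R3) excludes $R_5+R_5$ and $R_5+R_7$.

\emph{The starred cuts do not occur.} That of $R_5$ has too many wide pairs for $k=2$, and in $5+7$ its three-point arc would overfill a block. That of $C_7'$ needs $k=0$ and leaves no boundary for the wide pair of $R_5$. That of $C_6$ needs $k=0$ and confines all other points of $X_1$ to $(-1,0)$ and of $X_2$ to $(0,1)$. Neither an $R_3$ nor a second $C_6$ fits there.

\subsection{The case $k=3$}

The core is $C_6$, or two copies of $R_3$ with values $y$ and $y'$. Let $(n,n+h)$ be a removed pair. By Eq.~(\ref{int}), $n$ is below the core points of its block and $n+h$ is above those of its block, apart from points in the triples of the pair.

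Suppose all three removed pairs are internal, so that one triple is full. For $C_6$, the triple $(\pm3,n,n+5)$ needs $n<-1$ and $n+5>1$, so $|2n+5|<3$. But comparison with the full triple $(\mp3,b,c)$ gives $|2n+5|=|{\mp6}+b+c|\geq5$. For $R_3+R_3$, the full triple is $(y,y,y)$ or $(y,y',y')$, and equality of sums fixes the rest. These are series II and III.

Otherwise put the crossed pair $(m,m+h)$ between $X_1$ and $X_2$. The arc $\{-3,3\}$ of $C_6$ may now lie in any block.

If both internal pairs lie in the triples of the crossed pair, the other two triples are full. Their sums cannot agree for $C_6$. For $R_3+R_3$ they agree only if $y=y'$, which gives series I.

If neither does, the triples $(a,m,c)$ and $(a',b,m+h)$ give $a+c=a'+b+h$. This has no solution in any position of $C_6$. For $R_3+R_3$ it gives $|y-y'|=h/2$. In the normalization of Eq.~(\ref{cross}) we may then take $\Tr T_0=1$ and $\Tr T_1=i$. Thus $\zeta=-(1+i)/2$ and $\lambda=\pm e^{-i\pi/4}$. Only the upper sign has $|\rho|\leq1$, namely $\rho=\sqrt2-1$. This constructs solution 11.

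If exactly one does, we may use the mirror to write the triples as
\[
(a,m,c),\qquad(n,n+h,m+h),\qquad(l+h,z,l),\qquad(a',b',c').
\]
The inequalities $n+h>\max(z,b')$, $m+h>c'$ and $l+h>\max(a,a')$ become
\[
a+c>2\max(z,b'),\qquad a'+b'+h>a+c,\qquad\sigma-z+h>2\max(a,a').
\]
The first excludes $R_3+R_3$, and $C_6$ with $\{-3,3\}$ in $X_1$. The first two exclude $\{-3,3\}$ in $X_0$. With $\{-3,3\}$ in $X_2$ they leave only
\[
(0,-6,3),\quad(-\tfrac72,\tfrac32,-1),\quad(1,0,-4),\quad(-1,1,-3).
\]
This violates the reality condition in Eq.~(\ref{cross}), which would equate $2\sin108\dg-\sin36\dg\simeq1.31$ and $\sin60\dg-\sin12\dg+\sin132\dg\simeq1.40$.

\subsection{The case $k=2$}

The core is $C_8$, $C_8'$, $D_8$, or $R_3+R_5=(0,y;\,-4,2,y;\,-2,4,y)$. In the last case (R2) gives $|y|<1$.

Suppose there are two full triples. Their tail sums must make up the difference between the two points of $X_0$, and a wide pair must stay together. This is impossible for $D_8$. For the other cores it leaves:
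\begin{itemize}
\item $C_8$: the tails $(2,-1)$ and $(1,-2)$;
\item $C_8'$: the tails $(-2,0)$ and $(0,2)$;
\item $R_3+R_5$: $y=0$ and any two of $(-4,4)$, $(2,-2)$, $(0,0)$.
\end{itemize}
In each case $\sigma=0$, and the unused points $b\in X_1$ and $c\in X_2$ have $b+c=0$. With a crossed pair, the other two triples would be $(0,b,c)$ and $(0,h,-h)$, and the latter is degenerate. Without one, $b$ and $c$ lie in different triples and cannot be wide. Then $C_8'$ gives series IV at $|\varphi|=36\dg$, and $R_3+R_5$ gives solutions 1 and 2.

If only one triple is full, there is a crossed pair, and the internal pair lies in a third triple. Up to the mirror, the triples $(m,b,c)$ and $(a',m+h,c')$ give $b+c-a'-c'=h$. Either $(b,c)$ is the wide pair, or none of $b,c,c'$ belongs to a wide pair. In both cases the left side is less than $h$ for all four cores.

\subsection{The case $k=1$}

The removed pair lies between $X_1$ and $X_2$. If it is internal, there are three full triples with sum $\sigma$ and one further core point $z\in X_0$. If it is crossed, there are two full triples with equal sums. The other two contain core points $(a,c)\in X_0\times X_2$ and $(a',b)\in X_0\times X_1$, with
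\begin{equation}
a+c=a'+b+h. \label{pair}
\end{equation}
For a core $3+7$, the three-point arc lies in $X_0$. In the crossed case, either $(y,y,y)$ is a full triple, or one of the two conditions contains $y$ with coefficient $\pm1$ and $y$ is an integer.

\emph{$R_3+R_7$.} Rule (R2) gives $|y|<1$. Equation (\ref{pair}) fails, since $a+c<3$ and $a'+b>-3$. In the internal case the wide pairs force the triples $(-6,4,2)$ and $(6,-2,-4)$. Then $y=0$, which gives solution 7.

\emph{$R_3+C_7$.} Here $|y|<4$ and $y\neq\pm3$. Equation (\ref{pair}) fails if $(y,y,y)$ is full, since then $a+c\leq0\leq a'+b$. It also fails for integer $y$, since then $a+c-a'-b\leq4$.

In the internal case, $3y=3\sigma+z$. We claim that $z=0$.
\begin{itemize}
\item If $z$ belongs to the $R_3$, the tail sums are $\sigma$ and $\sigma\pm1$. Either the outer tails are $(1,-2)$ and $(2,-1)$, or the middle one is $(2,-2)$. So $\sigma=0$ and $z=y=0$.
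\item Otherwise $z\in\{0,\pm1\}$. If some triple contains exactly one $y$, then $y-\sigma=z/3$ is an integer. If not, $(y,y,y)$ is full and $z=-2\sigma$ is even.
\end{itemize}
Thus $\sigma=y$, and we may take $y\geq0$. The triple starting with $-1$ is $(-1,1,y)$, or else $y=0$ and it is $(-1,2,-1)$. The first choice forces $(y,2,-2)$ and $(1,y,-1)$, which is series IV. The second gives solution 3.

\emph{$R_3+C_7'$.} Here $-3<y<0$. In Eq.~(\ref{pair}) we have $a+c<2$, so $a'+b<-3$ and $a'=y$. Hence $y$ is an integer, which forces $y=b=-2$, $a=2$ and $c=-1$. The remaining triples $(-5,2,-2)$ and $(1,-2,-2)$ have unequal sums.

In the internal case one triple is $(-5,2,c)$, and adding all points gives $z=4+3y-3c$. This excludes $c=y$ and $z=y$, so all three $y$ lie in the other two triples. If they lie in the same one, the last triple $(a,-2,c')$ needs $a=c-c'-1\leq0$, whereas $a\in\{1,2\}$. Otherwise $y$ is an integer, so $z=1$ and $y=-2$. The triples $(2,-2,-2)$ and $(-2,-2,-2)$ then have unequal sums.

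The minimal sums with ten terms are treated in the last subsection.

\subsection{The case $k=0$}

\emph{Four copies of $R_3$.} Shift their values $y_1,\dots,y_4$ so that $\sum y_i=0$, and hence $\sigma=0$. If all vanish, we are in series II. Otherwise we may assume that $y_1>0$ has the largest modulus. Its three points lie in different triples, each completed by two points with sum $-y_1$.

These three pairs cannot each come from a single $R_3$, since then $y_2=y_3=y_4=-y_1/2$. So, after relabeling, $y_2+y_3=-y_1$ and $y_4=0$. Since $y_2,y_3\leq0$, the fourth triple is $(0,0,0)$. The other three are cyclic shifts of one another, which is series II.

\emph{$C_6+R_3+R_3$.} Let the values be $y\geq y'$, so that $\sigma=3(y+y')/4$. If $y>2$, then (R2) gives a triple $(-3,y,c)$, together with $y'<2$ and $y-y'<5$. The case $y'<-2$ is its mirror. If $-2<y'\leq y<2$, we may take $\sigma\geq0$, and the triple starting with $-3$ must be $(-3,y,y)$.

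In either case $4c=12-y+3y'$. The inequalities exclude $c=0$ and $c=y'$. For the other two values, consider the triple starting with $y'$.
\begin{itemize}
\item If $c=1$, then $y=2+3t$ and $y'=-2+t$ with $0<t<1/2$. The required tail sum $2+2t$ cannot be formed from $\{-1,0,y'\}$ and $\{0,y,y'\}$.
\item If $c=y$, then $y=3+3t$ and $y'=1+5t$ with $-1/2\leq t<1/5$. The required tail sum $2+t$ can be formed from $\{-1,0,y'\}$ and $\{0,1,y'\}$ only for $t=0$. This gives solution 4.
\end{itemize}

\emph{$C_6+C_6$.} Let the second copy be shifted by $y$, so that $\sigma=3y/2$. Suppose both arcs $\{-3,3\}$ lie in $X_0$, and take $y\geq0$. Rule (R2) gives $y<3$. The tails of $-3$ and $y+3$ must differ in sum by $y+6$, but can differ by at most $2y+2$. This is impossible.

Otherwise, exchanging the copies if necessary, the blocks are
\[
(-3,3,y,y+1;\ -1,0,y-3,y+3;\ 0,1,y-1,y),
\]
with $y>-2$ and $y\neq-1$. For $y<-1$, the wide pair $(y-3,1)$ needs the point $2+y/2$ in $X_0$, which is absent. For $y>-1$, the wide pair $(-3,y+3)$ needs $y/2$ in $X_2$, so $y=0$ or $y=2$. The remaining triples are then forced, giving solutions 5 and 6.

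\emph{$R_5+C_7$ and $R_5+C_7'$.} The one-point arc of $R_5$, shifted by $y$, shares its block with the three-point arc. For $C_7'$, the pairs $(y-4,-1)$ and $(-5,y+2)$ cannot be wide, which requires both $y>-2$ and $y<-2$.

For $C_7$ we have $\sigma=5y/4$, and the wide pair $(y-4,y+4)$ needs $-3y/4$ in $X_0$. So $y=0$ or $y=\pm4/3$. In the latter case each triple would need two points of the $R_5$. The value $y=0$ gives solution 6.

\emph{$R_3$ and nine terms.} Here $\sigma=3y/4$, which is an integer because some triple contains no $y$. Either $(y,y,y)$ is a triple and $y=0$, or some triple contains exactly one $y$. In both cases $y$ is a multiple of $4$.

Rule (R2) gives $|y|<2$ for $C_9$, $|y|<1$ for $D_9''$, and $|y|<7$ for $D_9$. For $D_9$ with $y=4$, the wide pair $(-4,4)$ needs $3$ in $X_1$, which is absent. The value $y=-4$ is its mirror. So $y=\sigma=0$ in all cases. The triples are then forced for $C_9$ and $D_9''$, giving solutions 5 and 10. For $D_9$, one triple is $(0,4,-4)$ and the rest can be arranged in two ways, giving solutions 8 and 9.

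\subsection{Minimal sums with ten or twelve terms}

Let $\epsilon$ and $\gamma$ be primitive fifth and seventh roots of unity. After a rotation, each term is a sign times a root of unity of odd order. Full triples have equal products, so they have equal signs and equal exponents of $\omega$, $\epsilon$ and $\gamma$. We call the unreplaced vertices of the polygon \emph{plain}.

\emph{Ten terms.} Both types have an even number of minus signs. With a crossed pair, Eq.~(\ref{pair}) says that two pairs have opposite products, so the product of all ten terms would be negative. Hence there are three full triples.

For $(R_7:R_5)$ these contain $(1,1,1)$ or $(2,2,0)$ minus signs. In the first case the exponents of $\epsilon$ differ, and in the second those of $\gamma$ differ.

For $(R_7:3R_3)$ they contain $(1,1,3)$ or $(2,2,2)$ minus signs. In the first case the exponents of $\omega$ cannot agree. In the second the triples are
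\[
(-\omega\gamma^a,\ -\omega^2\gamma^{\pi(a)},\ \gamma^{c-a-\pi(a)}),\qquad a\in Q,
\]
where $Q$ is the set of replaced vertices and $\pi$ is a permutation of $Q$. The exponents $c-a-\pi(a)$ must be distinct and outside $Q$. Up to an affine map modulo $7$, $Q$ is $\{1,2,4\}$ or $\{0,\pm1\}$. The first set allows only $\pi=\mathrm{id}$ and $c=0$. The second allows only a 3-cycle and $c=\pm3$.

Up to complex conjugation, and in units of $60\dg/7$ modulo $42$, the candidates are therefore
\[
(41,13,30),\ (5,19,18),\ (17,31,36)
\]
and, for $g=1,\dots,6$,
\[
(-6g-7,\,7,\,24g),\quad(6g-7,\,7-6g,\,18g),\quad(-7,\,7+6g,\,12g).
\]
By interlacing, strictly between two neighboring points of one triple there must be the opposite of a point of each other triple. In the first candidate this fails between $18$ and $19$. For $g=1,\dots,6$ it fails in the intervals $(12,13)$, $(6,7)$, $(11,12)$, $(11,12)$, $(5,7)$ and $(24,29)$, respectively.

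\emph{Twelve terms.} If an exponent vanishes in the product of all terms, it vanishes in each of the four triples.
\begin{itemize}
\item In $(R_{11}:R_3)$, the two negative terms must share a triple. Its exponent of the eleventh root is then nonzero. In $(R_7:5R_3)$, the two plain terms must share a triple, whose exponent of $\omega$ is then nonzero.
\item In $(R_7:R_5,2R_3)$, the four terms involving $\epsilon$ must form two pairs, each completed by a plain term. These two triples have different exponents of $\gamma$.
\item In $(R_7:(R_5:R_3),R_3)$, the exponents of $\gamma$ may be taken as $0,0,0,0,0,1,1,2,3,4,5,6$. Each triple has exponent $2$, which forces the grouping $(0,0,2)$, $(0,1,1)$, $(0,3,6)$, $(0,4,5)$. Three of the five distinct terms with exponent $0$ would then coincide.
\item In $(R_7:(R_5:2R_3))$, let the plain terms be $\gamma,\dots,\gamma^6$. Grouping them in pairs would again make three other terms coincide. So they form the triples with exponents $\{1,2,4\}$ and $\{3,5,6\}$, and the common product is $1$. The other six terms are $-t/t_0$, where $t_0$ is one element of $\{1,\epsilon^{\pm1},-\omega\epsilon^{\pm2},-\omega^2\epsilon^{\pm2}\}$ and $t$ runs over the rest. Their product is $t_0^{-7}$, so $t_0=1$. The terms $-\epsilon^{\pm1}$ must then share a triple, whose exponent of $\omega$ is nonzero.
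\end{itemize}
None of these sums gives a solution. This exhausts all cores and proves that the list in Sec.~III is complete.

\begin{thebibliography}{99}
\bibitem{HS1} D.~Hernandez and A.~Yu.~Smirnov, \emph{Lepton mixing and discrete symmetries}, arXiv:1204.0445.
\bibitem{HS2} D.~Hernandez and A.~Yu.~Smirnov, \emph{Discrete symmetries and model-independent patterns of lepton mixing}, arXiv:1212.2149.
\bibitem{Hu1} B.~Hu, \emph{Neutrino mixing and discrete symmetries}, arXiv:1212.2819.
\bibitem{Hu2} B.~Hu, \emph{Lepton mixing, residual symmetries, and trigonometric Diophantine equations}, arXiv:1407.4722.
\bibitem{FG} R.~M.~Fonseca and W.~Grimus, JHEP \textbf{09} (2014) 033, arXiv:1405.3678.
\bibitem{HMV} C.~Hagedorn, A.~Meroni and L.~Vitale, arXiv:1307.5308.
\bibitem{YD} C.-Y.~Yao and G.-J.~Ding, arXiv:1505.03798.
\bibitem{JP} A.~S.~Joshipura and K.~M.~Patel, JHEP \textbf{01} (2017) 134, arXiv:1610.07903.
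\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{KK} S.~K.~Kang and R.~Kumar, arXiv:2611.41339. We use the JUNO and NuFIT 6.1 values as quoted there.
\bibitem{Grimus} W.~Grimus, \emph{Discrete symmetries, roots of unity, and lepton mixing}, arXiv:1301.0495.
\bibitem{NuFIT} I.~Esteban \emph{et al.}, \emph{Lessons from the first JUNO results}, arXiv:2601.09791.
\bibitem{BH} F.~Beukers and G.~Heckman, Invent.\ Math.\ \textbf{95}, 325 (1989).
\bibitem{PR} B.~Poonen and M.~Rubinstein, SIAM J.\ Discrete Math.\ \textbf{11}, 135 (1998), Sec.~3.
\end{thebibliography}

\end{document}
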